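\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ima}{\mathrm{Im}}
\newcommand{\cycl}{\mathrm{cycl}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\Tour}{\mathrm{Tour}}
\newcommand{\rem}{\mathrm{rem}}
\newcommand{\lock}{\mathrm{lock}}
\newcommand{\inv}{\mathrm{inv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Extremal and typical lengths of words in semigroups generated by strong tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal idempotent generating sets of the semigroup $\Sing_n$ of singular transformations correspond to the strong tournaments $T$ on $n$ vertices. Let $\ell(T,\alpha)$ be the word length of $\alpha \in \Sing_n$ over $T$, and let $\ell(T,r)$ be the greatest such length in rank $r$. For $2 \le r < n$, we prove that $\ell(T,r) \le (r+1)n - \binom{r}{2} - \lceil (n-1)/r \rceil - 1$, with equality for exactly one tournament up to isomorphism. This proves a conjecture of Cameron, Castillo-Ramirez, Gadouleau and Mitchell. We also give an analogue of the Howie--Iwahori length formula for almost all tournaments. It is exact for almost all $\alpha$, and its largest error is $\Theta(\log n)$. Finally, we settle a second conjecture of the same authors for large $n$. The minimum of $\ell(T,r)$ is $n+r$, as they predicted, and this holds in the much wider range $3 \le r \le n - O(\log n)$. However, the circulant tournament, which they expected to attain the minimum, fails to do so for every $r \ge 9$.
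\end{abstract}

\section{Introduction}

Let $n \ge 3$, and write $\Sing_n$ for the semigroup of non-invertible maps from $[n] := \{1, \dots, n\}$ to itself, acting on the right. For distinct $a,b \in [n]$, the \emph{arc} $(a \to b)$ is the idempotent that sends $a$ to $b$ and moves nothing else. Howie \cite{H66,H78} showed that the arcs generate $\Sing_n$, and that the arcs given by the edges of a digraph form a minimal generating set precisely when the digraph is a strong (i.e.\ strongly connected) tournament. No generating set is smaller than these \cite{GH87}, and every generating set made of idempotents contains one of them \cite{DE16}.

Let $D$ be a digraph on $[n]$ whose arcs generate $\Sing_n$. Following \cite{CCGM}, we write $\ell(D,\alpha)$ for the length of a shortest word in these arcs that evaluates to $\alpha$. The maximum of $\ell(D,\alpha)$ over all $\alpha$ of rank $\rk(\alpha) := |\Ima(\alpha)| = r$ is $\ell(D,r)$, and the maximum over all $\alpha$ is $\ell(D)$. Let $\fix(\alpha)$ count the fixed points of $\alpha$, and let $\cycl(\alpha)$ count the components of its functional digraph that are cycles of length at least two. When all arcs are available, word length is given by a theorem of Howie and Iwahori.

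\begin{theorem}[\cite{H80,I77}] \label{th:HI}
Every $\alpha \in \Sing_n$ satisfies $\ell(K_n,\alpha) = n - \fix(\alpha) + \cycl(\alpha)$.
\end{theorem}

Cameron, Castillo-Ramirez, Gadouleau and Mitchell \cite{CCGM} began the study of the same question for minimal generating sets. Let $\Tour_n$ be the set of strong tournaments on $[n]$, and let $\ell^{\Tour}_{\min}(n,r)$ and $\ell^{\Tour}_{\max}(n,r)$ be the extreme values of $\ell(T,r)$ over $T \in \Tour_n$. Both equal $n-1$ when $r=1$. For $r \ge 2$ and odd $n$, they obtained
\[ n+r-2 \le \ell^{\Tour}_{\min}(n,r) \le n+8r \quad \text{and} \quad \ell^{\Tour}_{\max}(n,r) \le 6rn+n-10r. \]
Computations for $n \le 7$ led them to single out two tournaments. The first, $\pi_n$, has the edges $(i,i+1)$ and the edges $(j,i)$ with $j \ge i+2$. The second is the circulant tournament $\kappa_n$, for odd $n$, with the edges $(i,i+j)$ modulo $n$ for $1 \le j \le (n-1)/2$. They made the following conjectures.
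\begin{description}
\item[(A)] The tournament $\pi_n$ is the unique maximiser of $\ell(T,r)$. Moreover, $\ell(\pi_n) = (n^2+3n-6)/2$, and this length is attained by the map with one-line notation $n \ (n-1) \dots 2 \ n$.
\item[(B)] For odd $n$, the tournament $\kappa_n$ minimises $\ell(T,r)$ for every $r$. The minimum is $n+1$ for $r=2$, and $n+r$ for $3 \le r \le (n+1)/2$.
\end{description}

Our first theorem proves (A). It also gives the maximum in each rank, for which no formula had been proposed.

\begin{theorem} \label{th:max}
Let $2 \le r \le n-1$ and $T \in \Tour_n$. Then
\[ \ell(T,r) \le (r+1)n - \binom{r}{2} - \left\lceil \frac{n-1}{r} \right\rceil - 1, \]
with equality if and only if $T \cong \pi_n$. In particular, $\ell(T) \le (n^2+3n-6)/2$, and the map $n \ (n-1) \dots 2 \ n$ has this length over $\pi_n$.
\end{theorem}

The same upper bounds therefore hold for every idempotent generating set of $\Sing_n$. Next we extend Theorem \ref{th:HI} to almost all minimal ones. We write $T[S]$ for the subtournament induced by $S$, $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of $v$, and $d(u,v)$ for the distance from $u$ to $v$. Paths are directed and have no repeated vertices.

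\begin{definition}
Let $T \in \Tour_n$ and $\alpha \in \Sing_n$. For $t \in \Ima(\alpha)$, put $P_t := t\alpha^{-1}$ and $T_t := T[P_t \cup \{t\}]$. The point $t$ is \emph{remote} if some vertex of $T_t$ has no path to $t$ in $T_t$. A cycle of $\alpha$ of length at least two is \emph{locked} if it has no remote point and, for each of its points $v$, the only path from $v$ to $v\alpha$ in $T_{v\alpha}$ is the edge $(v,v\alpha)$. Let $\rem_T(\alpha)$ and $\lock_T(\alpha)$ count the remote points and the locked cycles, and define
\[ g_T(\alpha) := n - \fix(\alpha) + \lock_T(\alpha) + \rem_T(\alpha). \]
\end{definition}

With $K_n$ in place of $T$, this definition gives the formula of Theorem \ref{th:HI}. A statement holds for \emph{almost every} tournament if the proportion of tournaments on $[n]$ satisfying it tends to $1$. Almost every tournament is strong.

\begin{theorem} \label{th:formula}
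There is a constant $C$ such that almost every tournament $T$ on $[n]$ has the following properties.
\begin{description}
\item[(i)] For all $\alpha \in \Sing_n$, we have $g_T(\alpha) \le \ell(T,\alpha) \le g_T(\alpha) + C \log n$.
\item[(ii)] The equality $\ell(T,\alpha) = g_T(\alpha)$ holds for all $\alpha$ of rank at most $n/5$. For each $r \le n - C\log^2 n$, it holds for a proportion $1-o(1)$ of the transformations of rank $r$, uniformly in $r$.
\item[(iii)] Some $\alpha \in \Sing_n$ satisfies $\ell(T,\alpha) \ge g_T(\alpha) + C^{-1}\log n$.
\end{description}
\end{theorem}

Our last theorem shows that, for large $n$, the values in (B) are right but the tournament is wrong.

\begin{theorem} \label{th:min}
There is a constant $C$ for which the following hold.
\begin{description}
\item[(i)] Every $T \in \Tour_n$ satisfies $\ell(T,2) \ge n+1$, and $\ell(T,r) \ge n+r$ for $3 \le r \le n-1$.
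\item[(ii)] Almost every tournament $T$ attains these bounds for all $2 \le r \le n - C\log n$, and satisfies $\ell(T,r) \le n+r+C\log n$ for all $r$.
\item[(iii)] For odd $n$ and $2 \le r \le n-1$, we have $\ell(\kappa_n,r) \ge n+r-1+\lfloor (r-1)/4 \rfloor$.
\end{description}
\end{theorem}

Thus the least value of $\ell(T)$ is $2n + O(\log n)$, while $\ell(\kappa_n) \ge 9n/4 - O(1)$. For large odd $n$, the tournament $\kappa_n$ is not a minimiser for any $r \ge 9$. We do not determine $\ell^{\Tour}_{\min}(n,r)$ for small $n$, and in the top $O(\log n)$ ranks we determine it only up to an additive $O(\log n)$.

Later work on semigroups generated by arcs has concentrated on their structure \cite{EGM19,HNP17}, and we know of no earlier progress on (A) or (B). Word length is closely related to pebble motion, where the order of magnitude of the number of moves has been studied for graphs \cite{KMS84,NS25} and a polynomial bound is known for strong digraphs \cite{N22}. We use the language of that subject, with the extra feature that tokens may merge.

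A \emph{position} is a partial map $\alpha$ on the vertices of a tournament $T$. Each vertex $v$ of its domain holds a \emph{token} of \emph{colour} $v\alpha$, and the other vertices are \emph{holes}. A \emph{move} slides a token along an edge, either into a hole or onto a token of the same colour. In the second case the two tokens \emph{merge}, and travel as one from then on. A position is \emph{solved} when every token stands on the vertex named by its colour. We write $\ell(T,\alpha)$ for the least number of moves needed to solve $\alpha$. For $\alpha \in \Sing_n$ this is the word length, because a shortest word never acts on a hole and never merges different colours. Two operations will be used repeatedly.
\begin{description}
\item[Shifting.] If the last vertex of a path of length $d$ is its only hole, then $d$ moves advance each token on the path by one place. The first vertex becomes a hole.
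\item[Gathering.] A \emph{root} of a non-empty set $P$ of vertices is a vertex that every vertex of $P$ can reach in $T[P]$. The roots form the terminal strong component of $T[P]$. If the vertices of $P$ hold tokens of one colour, then $|P|-1$ moves along a spanning in-tree, leaves first, merge them at any chosen root. This operation is taken from \cite{CCGM}.
\end{description}

In Section \ref{sec:short} we prove Theorems \ref{th:formula} and \ref{th:min}. In Section \ref{sec:long}, which can be read independently, we prove Theorem \ref{th:max}.

\section{Strong tournaments with short words} \label{sec:short}

\subsection{Lower bounds}

\begin{lemma} \label{le:lower}
For all $T \in \Tour_n$ and $\alpha \in \Sing_n$, we have $\ell(T,\alpha) \ge g_T(\alpha)$.
\end{lemma}
\begin{proof}
Fix a solution. Every vertex of $P_t \setminus \{t\}$ is the tail of some move of colour $t$, and $\sum_t |P_t \setminus \{t\}| = n - \fix(\alpha)$. Call $t$ \emph{tight} if there are exactly $|P_t \setminus \{t\}|$ moves of colour $t$. In that case these moves have distinct tails, all in $P_t \setminus \{t\}$, so every token of colour $t$ follows a path in $T_t$. Hence no remote point is tight.

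If all points of a locked cycle were tight, then the token on each of its points $v$ would go straight to $v\alpha$. The first of them to move would land on a token of another colour. So every locked cycle also contains a point that is not tight, and this point is not remote.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min} \textbf{(i)}]
For $r=2$, take an edge $(u,v)$. Send $N^+(v)$ to $v$ and every other vertex to $u$. There is one fixed point. Since $v$ has no in-neighbour in $T_v$ and no out-neighbour in $T_u$, both $u$ and $v$ are remote. Thus $g_T(\alpha) = n+1$.

Let $r \ge 3$. Every strong tournament has a Hamiltonian cycle \cite{C59}; let $v_n, v_{n-1}, \dots, v_1, v_n$ be one. Define
\[ v_i\alpha := \begin{cases} v_{i+1} & \text{if } i < r, \\ v_1 & \text{if } i \ge r \text{ and } v_i \in N^+(v_1), \\ v_2 & \text{otherwise.} \end{cases} \]
The image is $\{v_1, \dots, v_r\}$, and there are no fixed points. The vertex $v_1$ has no in-neighbour in $T_{v_1}$, and for $i<r$ the vertex $v_i$ has no out-neighbour in $T_{v_{i+1}}$. So all $r$ points of the image are remote, and $g_T(\alpha) = n+r$.
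\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min} \textbf{(iii)}]
Relabel $\kappa_n$ by $i \mapsto -2i$ modulo $n$. Its edges become the pairs $(v,v+d)$ with $d \in \{1,3,\dots,n-2\}$. The only path of length at most two from $v$ to $v+2$ is now $v,v+1,v+2$, and there is no path of length two from $v$ to $v-2$. Define a map of rank $r$ by
\[ v\alpha := \begin{cases} v+2 & \text{if } v < r \text{ and } 4 \nmid v, \\ v-2 & \text{if } v<r \text{ and } 4 \mid v, \\ 1 & \text{if } v \ge r. \end{cases} \]
Colour $1$ needs at least $n-r+1$ moves. Every other colour has a single token, and those in the first case need two moves each. It suffices to show that the tokens of each block $\{4i+1, \dots, 4i+4\} \subseteq [r-1]$ make at least nine moves in total. By translation, take $i=0$.

Let $x_j$ start at $j$, and suppose that $x_1, \dots, x_4$ make at most eight moves. Then $x_4$ makes just one, from $4$ to $2$, say at time $\tau$. Also, at least two of $x_1,x_2,x_3$ make exactly two moves. The token $x_4$ occupies $4$ before time $\tau$ and occupies $2$ afterwards. Hence a token following any of the routes $1,2,3$ or $2,3,4$ or $3,4,5$ stands on $3$ at time $\tau$. This cannot hold for two tokens of different colours.
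\end{proof}

\subsection{Random tournaments} \label{sec:random}

For the rest of this section $n$ is large. Choose a prime $q$ with $2^{270}\ln n \le q \le 2^{272} \ln n$, and put $L := 108q$. We make no attempt to optimise constants. A \emph{triple} is an ordered triple of distinct vertices, and a set of triples is \emph{sparse} if no vertex lies in more than three of them.

\begin{lemma} \label{le:random}
Almost every tournament on $[n]$ has the following properties.
\begin{description}
\item[(R1)] For all $u \ne v$, there are at least $2n/9$ paths of length two from $u$ to $v$.
\item[(R2)] If $S' \subseteq S \subseteq [n]$ and $|S| \le \frac12 \log_2 n$, then at least two vertices $w \notin S$ satisfy $N^+(w) \cap S = S'$.
\item[(R3)] If $\mathcal F_1, \dots, \mathcal F_{12}$ are sparse sets, not necessarily distinct, each of size at least $L$, then there are pairwise disjoint triples $(s_i,w_i,t_i) \in \mathcal F_i$ such that $s_i,w_j,t_i$ is a path whenever $i \ne j$.
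\end{description}
\end{lemma}
\begin{proof}
The numbers in (R1) and (R2) are binomial, with means $(n-2)/4$ and at least $\sqrt n/2$ respectively. There are $\exp(O(\log^2 n))$ conditions, so Chernoff's inequality and a union bound give both properties.

For (R3), we can greedily choose $q$ triples from each $\mathcal F_i$ so that all $12q$ are disjoint, because a set of fewer than $36q$ vertices meets fewer than $L$ members of a sparse set. It is therefore enough to consider arrays of disjoint triples indexed by $[12] \times \mathbb Z_q$. There are at most $n^{36q}$ arrays; fix one. For $(a,b) \in \mathbb Z_q^2$, select the triples with indices $(i,a+ib)$, $i \in [12]$. This selection succeeds if $264$ specified edges, each joining two different selected triples, are oriented correctly. Two selections share at most one triple, so these $q^2$ events are independent. The probability that every selection fails for some array is at most $n^{36q}\exp(-2^{-264}q^2) = o(1)$.
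\end{proof}

Fix a tournament $T$ satisfying (R1)--(R3). If $(u,v)$ is not an edge, choose a path $u,w,v$. Then
\begin{equation} \label{eq:six}
(u \to v) = \big( (v \to u)(w \to v)(u \to w) \big)^2,
\end{equation}
so every arc has length at most six over $T$ (compare \cite{CCGM}).

For a token $x$ in a given position, let $s(x)$ be its vertex and $t(x)$ its colour. We say that $x$ \emph{fits} a vertex $w$ if $s(x),w,t(x)$ is a path.

\begin{definition}
A position is \emph{prepared} if each token has been given a \emph{type} in $\{0,1,2\}$ so that:
\begin{enumerate}
\item $x$ has type $0$ if and only if $s(x) = t(x)$;
\item two tokens have the same colour only if their types are $0$ and $2$;
\item the pairs $(s(x),t(x))$, for $x$ of type $1$, are edges of $T$ and form no cycle.
\end{enumerate}
The \emph{weight} of the position is the sum of the types. A vertex is \emph{free} if it is not the colour of a token of type $0$ or $1$.
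\end{definition}

We solve a prepared position in two rounds, in each of which every token moves at most once. The idea is close to writing a permutation as a product of two long cycles, as in \cite{B72}, except that here both factors must follow edges of $T$.

\begin{lemma} \label{le:rounds}
Consider a prepared position of weight $\omega$.
\begin{description}
\item[(i)] If it has a hole, it can be solved in at most $\omega + 31L$ moves.
\item[(ii)] If it has at least $2L$ holes, and every token of type $2$ fits at least $2L^2$ free vertices, it can be solved in $\omega$ moves.
\end{description}
\end{lemma}
\begin{proof}
Let $p$ be an injective partial map from tokens to vertices. Let $D_1$ and $D_2$ be the digraphs on $[n]$ with edges $(s(x),p(x))$ and $(p(x),t(x))$ respectively, omitting loops. Call $p$ a \emph{plan} if
\begin{itemize}
\item $p(x) = t(x)$ for all tokens of types $0$ and $1$;
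\item every token $x$ of type $2$ in the domain of $p$ fits $p(x)$;
\item $D_1$ and $D_2$ are acyclic.
\end{itemize}
Plans exist, since we may leave out all tokens of type $2$. All in- and out-degrees in $D_1$ and $D_2$ are at most one, so both are disjoint unions of paths.

A plan defined on all tokens yields a solution with $\omega$ moves. Indeed, since $p$ is injective, each non-trivial maximal path of $D_1$ ends in a hole. Shifting along these paths takes each $x$ to $p(x)$. Each non-trivial maximal path of $D_2$ then ends in a hole, or in a token of the same colour as the one due to arrive. So we can shift along these paths too.

Call a vertex \emph{unused} if it is not in the image of $p$, and a token \emph{unplanned} if it is not in the domain. For $x$ unplanned and $w$ unused, call $(x,w)$ \emph{forbidden} if $w$ is the first vertex of the maximal path of $D_1$ ending at $s(x)$, or the last vertex of the maximal path of $D_2$ starting at $t(x)$. These paths may be trivial. Each token and each vertex lies in at most two forbidden pairs. If $(x,w)$ is not forbidden, then setting $p(x) := w$ keeps both digraphs acyclic.

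Now let $p$ be a plan with the largest possible domain. Then every unplanned token fits at most two unused vertices.

\begin{claim} \label{cl:fit}
Given $L$ tokens of type $2$ and $L$ vertices, one of the tokens fits one of the vertices.
\end{claim}
\begin{proof}
Complete each pair $(s(x),t(x))$ to a triple by adding a middle entry, and make each given vertex the middle entry of a triple. Use a new vertex for every added entry. This gives two sparse sets. Apply (R3) to one copy of the first and eleven copies of the second.
\end{proof}

We prove \textbf{(i)}. There are more unused vertices than unplanned tokens. If at least $3L$ tokens were unplanned, then for any $L$ of them there would be $L$ unused vertices that none of them fits, contrary to Claim \ref{cl:fit}. So fewer than $3L$ tokens are unplanned.

Assign unused vertices to these tokens one at a time, whether they fit or not. Except for the last token there are at least three choices, so we can avoid forbidden pairs. Each of $D_1$ and $D_2$ now has at most one cycle. Carry out the two rounds, allowing arbitrary arcs as moves. A cycle costs one extra move, as we route one of its tokens through a hole. This takes at most $\omega+2$ arcs, of which at most $6L+4$ are not edges of $T$. By (\ref{eq:six}), the cost over $T$ is at most $\omega + 2 + 5(6L+4) \le \omega + 31L$.

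We prove \textbf{(ii)}. Suppose that $x$ is unplanned, and let $Y$ be the set of planned tokens of type $2$. All but two of the free vertices that $x$ fits belong to $p(Y)$, so $|Y| \ge 2L^2-2$. Call a vertex \emph{poor} if fewer than $L$ tokens of $Y$ fit it. If there were $L$ poor vertices, then at least $|Y| - L^2 \ge L$ tokens would fit none of them, contrary to Claim \ref{cl:fit}. So there are three unused vertices $w_1,w_2,w_3$ that are not poor.

The triples $(s(y),p(y),t(y))$, $y \in Y$, form a sparse set. Consider the subset on which $x$ fits $p(y)$ and, for $i=1,2,3$, the subset on which $y$ fits $w_i$. Apply (R3) to three copies of each of these four subsets. We obtain a set $Z \subseteq Y$ of twelve tokens, split into sets $Z_0,\dots,Z_3$ of size three, such that
\begin{itemize}
\item every token of $Z$ fits every vertex of $p(Z)$;
\item $x$ fits every vertex of $p(Z_0)$;
\item every token of $Z_i$ fits $w_i$, for $i=1,2,3$.
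\end{itemize}
Remove $Z$ from the plan, releasing the twelve vertices of $p(Z)$. Assign to $x$ one of the vertices released by $Z_0$. For $i=1,2,3$ in turn, assign $w_i$ to a token of $Z_i$. Nine tokens of $Z$ and eleven released vertices remain; assign these vertices to these tokens one at a time. At every step there are at least three choices, so we can avoid forbidden pairs. The result is a larger plan, which is a contradiction. Hence $p$ is defined on all tokens.
\end{proof}

\begin{lemma} \label{le:prepare}
From any $\alpha \in \Sing_n$ we can reach, in $g_T(\alpha) - \omega$ moves, a prepared position of some weight $\omega$ with at most $\rk(\alpha) + \fix(\alpha)$ tokens.
\end{lemma}
\begin{proof}
We treat each $t \in \Ima(\alpha)$ separately.
\begin{description}
\item[Case 1:] $t$ is remote. Gather $P_t \setminus \{t\}$ at a root, and give the resulting token type $2$. If $t$ is fixed, the token on $t$ gets type $0$.
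\item[Case 2:] $t$ is fixed and not remote. Gather $P_t$ at $t$, and give the token type $0$.
\item[Case 3:] $t$ is neither fixed nor remote. On any path in $T_t$ from a root of $P_t$ to $t$, the penultimate vertex is again a root. So we can gather $P_t$ at a root $z \in N^-(t)$; give the token type $1$. If $t$ follows $v$ on a cycle of $\alpha$, and $T_t$ has a path of length at least two from $v$ to $t$, we choose $z \ne v$. This is automatic if $v$ is not a root, and otherwise we take the penultimate vertex of that path.
\end{description}
By the choice in Case 3, any cycle formed by the tokens of type $1$ is a locked cycle of $\alpha$. For each locked cycle, raise the type of one token whose colour lies on it from $1$ to $2$. The position is now prepared. The moves and types of colour $t$ add up to $|P_t \setminus \{t\}|$, plus one if $t$ is remote or the type was raised. The total is $g_T(\alpha)$.
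\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula} \textbf{(i)} and \textbf{(ii)}]
The lower bound is Lemma \ref{le:lower}. For the upper bounds, apply Lemma \ref{le:prepare}. If the prepared position has no hole, then two of its tokens share a colour, and at most six moves merge the one of type $2$ into the one of type $0$. So Lemma \ref{le:rounds} \textbf{(i)} gives $\ell(T,\alpha) \le g_T(\alpha) + 31L + 6$ in all cases.

Vertices outside $\Ima(\alpha)$ are free. Hence Lemma \ref{le:rounds} \textbf{(ii)} gives $\ell(T,\alpha) = g_T(\alpha)$ provided that
\begin{itemize}
\item $\rk(\alpha) + \fix(\alpha) \le n - 2L$, and
\item for all $u \ne v$, there are at least $2L^2$ paths $u,w,v$ with $w \notin \Ima(\alpha)$.
\end{itemize}
By (R1), both conditions hold if $\rk(\alpha) \le n/5$. Now let $\alpha$ be uniformly random of rank $n-k$, where $k \ge 18L^2$. Each $v\alpha$ is uniformly distributed, so $\fix(\alpha)$ has mean $1$ and exceeds $k/2$ with probability at most $2/k$. The complement of $\Ima(\alpha)$ is a uniformly random $k$-set. By (R1) and Hoeffding's inequality for sampling without replacement \cite{Ho63}, the probability that some pair $u,v$ has fewer than $k/9$ paths of the required kind is at most $n^2 e^{-2k/81}$. Both probabilities are $o(1)$.
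\end{proof}

\begin{proof}[Proof of Theorem \ref{th:min} \textbf{(ii)}]
Let $\alpha$ have rank $r$. Gather each $P_t$ at a root, using $n-r$ moves. Suppose that $f$ tokens now satisfy $s(x) = t(x)$, and give type $2$ to all the others. The weight is $2(r-f)$, so Lemma \ref{le:rounds} \textbf{(i)} gives
\[ \ell(T,\alpha) \le n+r-2f+31L. \]
This proves the general bound, and it is at most $n+r$ if $f > n/5$. If $f \le n/5$ and $r \le n-2L$, then Lemma \ref{le:rounds} \textbf{(ii)} applies by (R1), and again $\ell(T,\alpha) \le n+r$.

It remains to exclude $\ell(T,\alpha) = n+2$ in rank two. By Theorem \ref{th:formula} \textbf{(ii)}, such a map has no fixed point, and the two points $a,b$ of its image are remote. Say that $(a,b)$ is an edge, and note that $a \in P_b$. Choose $y \in P_a$ with no path to $a$ in $T_a$, and $z \in P_b$ with no path to $b$ in $T_b$. The vertices $a,y,z$ are distinct, so (R2) gives $w \in N^+(y) \cap N^+(z) \cap N^-(a)$. If $w \in P_a$, then $y,w,a$ is a path in $T_a$. If $w \in P_b$, then $z,w,a,b$ is a path in $T_b$. Both are contradictions.
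\end{proof}

\subsection{The error term}

We keep the tournament $T$ of Section \ref{sec:random}. Since $g_T(\alpha) \le n + \rk(\alpha) \le 2n-1$ for all $\alpha$, the next lemma proves Theorem \ref{th:formula} \textbf{(iii)}. It also shows that $\ell(T) = 2n + \Theta(\log n)$ for almost every tournament.

\begin{lemma}
Let $j := \lfloor \frac19 \log_2 n \rfloor$. Then $\ell(T,n-1) \ge 2n-1+j/3$.
\end{lemma}
\begin{proof}
Using (R2) one vertex at a time, find disjoint sets $W_1, \dots, W_j$, each inducing $\pi_4$, such that all edges between $W_i$ and $W_{i'}$ point to $W_{i'}$ when $i<i'$. Let $h$ be another vertex. Partition the remaining vertices according to their out-neighbours in $W_1 \cup \dots \cup W_j \cup \{h\}$. By (R2), each part has at least two vertices and contains a path of length two between any two of them. So each part is strong and has a Hamiltonian cycle.

On each part, and on each $W_i$, let $\alpha$ send every vertex to its predecessor on a Hamiltonian cycle. Put $h\alpha := y\alpha$ for some $y \in N^+(h)$. Every solution begins with $(h \to y)$. After that there is exactly one hole, and each of the $n-1$ tokens makes at least two moves. Call a token \emph{slow} if it makes at least three.

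\begin{claim}
Each $W_i$ contains a slow token at some time.
\end{claim}
\begin{proof}
Suppose not, and label $W_i$ as $\pi_4$, with indices modulo $4$. A token starting outside $W_i$ cannot pass through $W_i$ in two moves, since its first and last vertices have the same out-neighbours in $W_i$. So only the tokens $x_v$ starting at $v \in W_i$ ever stand in $W_i$. The token $x_v$ goes to $v-1$ in two moves, at times $a_v < b_v$. Call a vertex of $W_i$ \emph{visited} if it is the middle vertex of one of these routes. From the edges of $\pi_4$, only $x_3$ can visit $1$ or $4$, only $x_4$ can visit $2$, and only $x_2$ can visit $3$.

Each move fills the hole left by the previous one. So if $v$ is visited by $x_u$, then $a_u = a_v+1$ and $b_{v+1} = b_u+1$. If $v$ is not visited, then $b_{v+1} = a_v+1$, and hence $a_{v+1} < a_v$ and $b_{v+1} < b_v$.
\begin{description}
\item[Case 1:] Neither $1$ nor $4$ is visited. Then $a_2<a_1<a_4$ and $b_2<b_1<b_4$. Thus $a_4 \ne a_2+1$ and $b_4 \ne b_2+1$, so neither $2$ nor $3$ is visited. This gives $a_4<a_3<a_2$, a contradiction.
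\item[Case 2:] $1$ is visited, so $4$ is not. Then $a_3 = a_1+1$, $b_2 = b_3+1$ and $a_1<a_4$. So $a_3<a_4$, and $3$ is visited: $a_2 = a_3+1$ and $b_4 = b_2+1$. Thus $b_3 \ne b_4+1$, so $2$ is not visited and $b_3 = a_2+1$. The times $a_1,a_3,a_2,b_3,b_2,b_4$ are consecutive, which contradicts $a_1<a_4<b_4$.
\item[Case 3:] $4$ is visited, so $1$ is not. Then $a_3 = a_4+1$, $b_1 = b_3+1$ and $b_2<b_1$. So $b_2<b_3$, and $2$ is visited: $a_4 = a_2+1$ and $b_3 = b_4+1$. Thus $a_2 \ne a_3+1$, so $3$ is not visited and $b_4 = a_3+1$. The times $a_2,a_4,a_3,b_4,b_3,b_1$ are consecutive, which contradicts $a_2<b_2<b_1$. \qedhere
\end{description}
\end{proof}

A token making $2+e$ moves, with $e \ge 1$, begins and ends in the same $W_i$ or the same part. So it meets at most $e+2 \le 3e$ of the sets $W_i$. The solution therefore has at least $1 + 2(n-1) + j/3$ moves.
\end{proof}

\section{Strong tournaments with long words} \label{sec:long}

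In this section we prove Theorem \ref{th:max}. Throughout, $k := n-r$ and
\[ B(n,r) := rk + \binom r2 + 2(r-1), \qquad F(n,r) := B(n,r) + k - \left\lceil \frac{k-1}{r} \right\rceil . \]
Then $F(n,r)$ is the bound in Theorem \ref{th:max}, and $B(n,r) < F(n,r) \le B(n,r)+k$. Since $B(n,r+1) = B(n,r)+k+1$, the function $F(n,r)$ increases with $r$, up to $F(n,n-1) = (n^2+3n-6)/2$. We also have
\begin{equation} \label{eq:B}
B(n,r) = B(n-1,r) + r = B(n-1,r-1) + n+1
\end{equation}
and, for $k \ge 2$,
\begin{equation} \label{eq:F}
F(n,r) - F(n-1,r) = \begin{cases} r & \text{if } k \equiv 2 \pmod r, \\ r+1 & \text{otherwise.} \end{cases}
\end{equation}

A vertex $v$ of a strong tournament $T$ is \emph{removable} if $T-v$ is strong. Such vertices, and the extremal role of $\pi_n$ in counting them, go back to Moon \cite{M66} and Las Vergnas \cite{LV75}.

\begin{remark} \label{re:pi}
If a tournament on $n$ vertices has two vertices at distance $n-1$, then numbering a shortest path between them identifies it with $\pi_n$. For $n \ge 4$, the only such pair in $\pi_n$ is $(1,n)$, so the identification is unique; also, the removable vertices of $\pi_n$ are $1$ and $n$. The only strong tournaments on three or four vertices are $\pi_3$ and $\pi_4$.
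\end{remark}

Given $T$ and $\alpha \in \Sing_n$, call a vertex \emph{stuck} if none of its out-neighbours holds a token of the same colour. Distinct stuck vertices hold distinct colours, so there are at most $\rk(\alpha)$ of them.

\subsection{The tournament $\pi_n$}

We picture $\pi_n$ with $1$ at the bottom and $n$ at the top. A move is either a \emph{step} up by one or a \emph{jump} down by at least two.

\begin{lemma} \label{le:pi-lower}
For $2 \le r \le n-1$, we have $\ell(\pi_n,r) \ge F(n,r)$. For $r=n-1$, the map $n \ (n-1) \dots 2 \ n$ has length at least $F(n,n-1)$.
\end{lemma}
\begin{proof}
Put $i\alpha := n+1-i$ for $i \in [r]$, and $(r+1)\alpha := n$. Divide $r+2, \dots, n$ into $\lceil (k-1)/r \rceil$ intervals of size at most $r$, and send the $i$th vertex of each interval to $i\alpha$. For $r=n-1$ this is the map in the statement. Fix a solution. Call the tokens $x_1, \dots, x_r$ starting at $1, \dots, r$ \emph{main}, and call a move \emph{main} if it carries one of them.

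The main tokens rise by $rk$ in total, so the number of main moves is $rk + \sum (d+1)$, where $d$ runs over the lengths of the main jumps. A jump of length $d$ passes at most $d-1$ main tokens, and a step passes none. The order of the main tokens is reversed, so for all $i<j$ the token $x_j$ jumps over $x_i$ at some time. In particular, there are at least $r-1$ main jumps. Let $A$ count the occasions on which some $x_i$ passes some $x_j$ with $i<j$ in a jump. Then there are at least $B(n,r)+A$ main moves.

Let $v_1 < \dots < v_f$ be the vertices above $r$ that are not the tail of any other move. There are at least $k-f$ other moves. The token starting on $v_j$ stays there until a main token arrives. Hence the first main token to reach $v_j$, say $x_{i_j}$, has colour $v_j\alpha$. Tokens rise one vertex at a time, so these arrivals occur in the order of $j$, and $x_{i_j}$ is the highest main token when it arrives.

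The first main move must be $(r \to r+1)$, and $r\alpha \ne (r+1)\alpha$, so $v_1 \ge r+2$. If $v_j$ and $v_{j+1}$ lie in the same interval, then $i_j<i_{j+1}$, and $x_{i_j}$ jumps over $x_{i_{j+1}}$ between the two arrivals. Thus $A \ge f - \lceil (k-1)/r \rceil$. The solution has at least $B(n,r)+A+k-f \ge F(n,r)$ moves.
\end{proof}

The matching upper bound moves a block of tokens upwards by the following \emph{sweeps}.

\begin{lemma} \label{le:sweep}
Suppose that $r$ tokens occupy the vertices $j+1, \dots, j+r$ of $\pi_n$, and that $j+r+1$ is a hole. Prescribe a new order for these tokens. Let $I$ be the number of pairs whose order is to change, and let $J$ be the number of tokens that are at present the upper member of such a pair. Then $r+I+2J$ moves within these $r+1$ vertices put the tokens on $j+2, \dots, j+r+1$ in the new order. The first move is a step of the top token.
\end{lemma}
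\begin{proof}
Number the tokens $1, \dots, r$ in the new order. At any time, let $w_1, \dots, w_r$ list them from the bottom, and let $h$ be the number below the hole. A step lowers $h$ by one. For $p \ge h+2$, the token $w_p$ can jump into the hole; it passes $p-h-1$ tokens and raises $h$ to $p$. So a sequence of moves leading from $h=r$ to $h=0$ has length $r$, plus the total number of tokens passed, plus twice the number of jumps.

Call $c \in \{0,\dots,r\}$ a \emph{cut} if $\{w_1,\dots,w_c\} = [c]$. While the list is unsorted, let $d$ be the largest number that is not a cut, and let $c$ be the largest cut below $d$. We maintain the condition $h \ge c$. Step until $h=c$. The token $c+1$ is $w_p$ for some $c+2 \le p \le d+1$; let it jump. It passes exactly the larger tokens beneath it. So $I$ falls by the number of tokens passed, and $J$ falls by one. The sets $\{w_1, \dots, w_e\}$ with $e \ge p$ are unchanged, so the new value of $c$, if any, is less than $p=h$. Once the list is sorted, step until $h=0$.
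\end{proof}

Call a transformation $\alpha$ of rank $r$ on $\pi_n$ \emph{standard} if its set of stuck vertices is $[r]$ and its image is $\{k+1, \dots, n\}$. For $i \in [r]$, let $k_i$ count the vertices $v \ge r+2$ with $v\alpha = i\alpha$, so that $\sum_i k_i = k-1$. Call $\alpha$ \emph{critical} if it is standard, $k \equiv 1 \pmod r$ and $\ell(\pi_n,\alpha) = F(n,r)$.

\begin{lemma} \label{le:standard}
Let $2 \le r \le n-1$.
\begin{description}
\item[(i)] Every standard $\alpha$ of rank $r$ satisfies $\ell(\pi_n,\alpha) \le F(n,r)$.
\item[(ii)] If two critical transformations of rank $r$ differ on $[r]$, then $r=2$, and $|k_1-k_2|$ is $0$ for one of them and $6$ for the other.
\end{description}
\end{lemma}
\begin{proof}
Let $x_i$ be the token starting at $i \in [r]$, and let $\inv$ count the pairs $i<j \le r$ with $i\alpha > j\alpha$. As $r$ is stuck, every token above $r$ can jump onto the $x_i$ of its own colour. If $k=1$, one merge and one sweep solve $\alpha$ in at most $1+r+\inv+2(r-1) \le F(n,r)$ moves. Equality forces $\alpha$ to be decreasing on $[r]$, so both statements hold.

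Let $k \ge 2$ and choose $i \in [r]$. Begin with $k-k_i$ jumps that merge away the token on $r+1$ and all higher tokens of colour other than $i\alpha$. Then perform $k$ sweeps. The first puts $x_i$ on top and the others in their final order, the last puts $x_i$ in its place, and the rest keep the order. Each sweep after the first begins with a step of $x_i$, so $x_i$ merges with all remaining tokens of its colour at no extra cost.

Let $e_i$ count the $j \in [r]$ with $j>i$ and $j\alpha > i\alpha$. Let $i^* \in [r]$ satisfy $i^*\alpha = n$, and write $\delta$ for the Kronecker delta. The values of $I$ in the first and last sweeps add up to $\inv + 2e_i$. In the first sweep neither $x_1$ nor $x_i$ contributes to $J$, so $J \le r-2+\delta_{i,1}$. In the last, $J = 1-\delta_{i,i^*}$. Hence $\ell(\pi_n,\alpha) \le U_i$, where
\[ U_i := k-k_i + rk + \inv + 2e_i + 2(r-1+\delta_{i,1}-\delta_{i,i^*}). \]
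Since $\sum_i e_i = \binom r2 - \inv$, we have
\[ \frac1r \sum_{i=1}^r U_i = B(n,r) + k - \frac{k-1}{r} - \left(1-\frac2r\right)\left(\binom r2 - \inv\right). \]
The integer part of the right-hand side is at most $F(n,r)$, which proves \textbf{(i)}.

If $\alpha$ is critical, then the last term vanishes and all $U_i$ are equal. For $r \ge 3$, this forces $\alpha$ to be decreasing on $[r]$. For $r=2$, the difference $U_1-U_2$ is $k_2-k_1$ if $1\alpha>2\alpha$, and $k_2-k_1+6$ otherwise. This proves \textbf{(ii)}.
\end{proof}

\subsection{Injective positions}

Call $v$ a \emph{centre} of a tournament if $d(u,v) \le 2$ for all $u$. Every tournament has a centre, by Landau's theorem on kings \cite{L53} with the edges reversed.

\begin{lemma} \label{le:centre}
Every strong tournament $T$ on at least four vertices has a removable centre.
\end{lemma}
\begin{proof}
Let $v$ be a centre, and suppose that $T-v$ is not strong. Let $A$ be the initial strong component of $T-v$, and let $A'$ be the rest of $T-v$. All edges between them point to $A'$, and $v$ has an out-neighbour in $A$. Let $w$ be a centre of $T[N^+(v)]$ and $w'$ a centre of $T[A']$. Both are centres of $T$.

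If $w \in A'$, then $T-w$ is strong. Indeed, the paths of length at most two to $v$ from the other vertices avoid $w$, and $v$ reaches every vertex through $A$.

If $w \in A$, then $N^+(v) \subseteq A$, so $A' \subseteq N^-(v)$. Now $T-w'$ is strong unless $w'$ is the only in-neighbour of $v$. In that case $A' = \{w'\}$ and $A = N^+(v)$. Every vertex of $A$ then forms a cycle with $w'$ and $v$, and $|A| \ge 2$, so $T-w$ is strong.
\end{proof}

\begin{lemma} \label{le:bring}
Let $v$ be a removable centre of $T \in \Tour_n$, where $n \ge 4$. In a position with $r<n$ tokens of distinct colours, any token $x$ can be brought to $v$ in at most $r+1$ moves. If $v$ is a hole, four moves suffice.
\end{lemma}
\begin{proof}
Let $x$ stand on $u \ne v$. Suppose first that $u \in N^-(v)$. Shift along a shortest path from $v$ to the set of holes, using at most $r$ moves. Since tokens only move away from $v$, the token $x$ is still in $N^-(v)$, and one more move finishes.

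Otherwise there is a cycle $v,u,w,v$. Since $T-v$ is strong, $w$ has an out-neighbour $z$ outside $\Delta := \{u,v,w\}$.
\begin{description}
\item[Case 1:] $w$ is a hole. Use $(u \to w)(v \to u)(w \to v)$, omitting the middle move if $v$ is a hole.
\item[Case 2:] $v$ is a hole and $w$ is not. Use $(w \to v)$ and then Case 1, making four moves. This is enough unless $r=2$. Then $z$ is a hole, and we use $(w \to z)(u \to w)(w \to v)$.
\item[Case 3:] $\Delta$ has no hole. Take a shortest path $Q$ from $\Delta$ to the set of holes, starting at $w$ if possible, and otherwise at $v$ if possible. Its length $d$ is at most $r-2$. Shift along $Q$. If $Q$ starts at $w$, Case 1 finishes in three more moves. If $Q$ starts at $v$, then $z$ is occupied and lies off $Q$, so $d \le r-3$; Case 2 finishes in four more moves. If $Q$ starts at $u$, its second vertex $y$ lies in $N^-(v)$ and now holds $x$, so $(v \to u)(y \to v)$ finishes. \qedhere
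\end{description}
\end{proof}

\begin{lemma} \label{le:injective}
Let $T \in \Tour_n$, and let $\alpha$ be a position with $r$ tokens of distinct colours, where $1 \le r \le n-1$. Then $\ell(T,\alpha) \le B(n,r)$. If equality holds with $r = n-1 \ge 3$, then $T$ can be identified with $\pi_n$ so that the hole is $n$ and $\Ima(\alpha) = \{2, \dots, n\}$.
\end{lemma}
\begin{proof}
We use induction on $n$. For $r=1$, the bound is $n-1$ and is clear. For $n=3$ and $r=2$, every move is forced, and the moves run cyclically through all six placements of the two tokens. So $B(3,2) = 5$ moves suffice. Now let $n \ge 4$ and $r \ge 2$, and let $v$ be a removable centre.

If $v \in \Ima(\alpha)$, bring the token of colour $v$ to $v$ and solve the rest in $T-v$. By (\ref{eq:B}), this takes at most $r+1+B(n-1,r-1) < B(n,r)$ moves. If $v \notin \Ima(\alpha)$ and $r \le n-2$, make $v$ a hole by a shift and then work in $T-v$. This takes at most $r + B(n-1,r) = B(n,r)$ moves.

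Finally, let $v \notin \Ima(\alpha)$ and $r=n-1$. Call a token \emph{suitable} if its colour lies in $N^+(v)$; there are $|N^+(v)|$ such tokens. Suppose that one of them can be brought to $v$ in $e$ moves. We then solve the others in $T-v$ and finish with one move out of $v$. So
\[ \ell(T,\alpha) \le e + B(n-1,n-2) + 1 = B(n,n-1) + e - n. \]
Let $h$ be the hole. If $h \ne v$ and the token on $v$ is not already suitable, shift along a shortest path from $v$ to $h$. An unsuitable token now occupies a vertex of $N^+(v)$, so some suitable token is in $N^-(v)$. Thus we can take $e \le d(v,h)+1 \le n$. Equality requires $d(v,h) = n-1$, which gives the identification in the statement.

If $h=v$, we can take $e \le 4$ by Lemma \ref{le:bring}. It remains to exclude equality when $n=4$. There $T = \pi_4$ and $v=1$. We can take $e=1$ unless the token of colour $2$ stands on $2$. In that case the position is solved, or differs from the solved one by a transposition. Each move transposes a token and the hole, so $\ell(T,\alpha)$ is zero or odd. It is therefore not $B(4,3) = 10$.
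\end{proof}

\subsection{Arbitrary transformations}

Together with Lemma \ref{le:pi-lower}, the following lemma proves Theorem \ref{th:max}.

\begin{lemma}
Let $T \in \Tour_n$, and let $\alpha \in \Sing_n$ have rank $r \ge 2$. Then $\ell(T,\alpha) \le F(n,r)$. If equality holds and $n \ge 4$, then $T \cong \pi_n$; if moreover $k \equiv 1 \pmod r$, then $\alpha$ is standard.
\end{lemma}
\begin{proof}
If $k=1$, merge the two tokens of equal colour and apply Lemma \ref{le:injective}. The hole so created is the only vertex that is not stuck, so the statement on equality follows as well.

Now let $k \ge 2$, so that $n \ge 4$. We use induction on $n$, and we may assume that $\ell(T,\alpha) \ge F(n,r)$. Let $X$ be the set of stuck vertices, and let $v_0$ be a removable centre. Then $v_0 \notin \Ima(\alpha)$. Otherwise we could gather each colour, bring the token of colour $v_0$ to $v_0$, and finish in $T-v_0$, using at most
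\[ k + (r+1) + B(n-1,r-1) = B(n,r) < F(n,r) \]
moves.

For a removable vertex $v$, define
\[ a(v) := \min_{y \notin X} d(v,y), \qquad b(v) := \min_{y \notin \Ima(\alpha)} d(y,v), \qquad c(v) := 1+a(v)+b(v). \]
Both $a(v)$ and $b(v)$ are at most $r$. We \emph{reduce at $v$} as follows. Take a path of length $a(v)$ from $v$ to a vertex $y \notin X$. Merge the token on $y$ into an out-neighbour of the same colour, and shift along the path. Now $v$ is the only hole. Next take a path $p_0, \dots, p_{b(v)} = v$ with $p_0 \notin \Ima(\alpha)$. Its other vertices lie in $\Ima(\alpha)$. For each $i \ge 1$, rename the colour $p_i$ as $p_{i-1}$. The result is a transformation $\alpha_v$ of rank $r$ on $T-v$. Once $\alpha_v$ has been solved, a shift along the second path solves $\alpha$. Hence
\[ \ell(T,\alpha) \le c(v) + \ell(T-v,\alpha_v). \]
This inequality, equation (\ref{eq:F}) and the induction hypothesis give the following.

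\begin{claim} \label{cl:reduce}
Every removable vertex $v$ has $c(v) \ge r$. If $c(v) = r$, then $k \equiv 2 \pmod r$ and $\ell(T,\alpha) = F(n,r)$. If also $n \ge 5$, then $T-v \cong \pi_{n-1}$, and $\alpha_v$ is critical for every choice of the two paths.
\end{claim}

Suppose first that $T = \pi_n$, so that $v_0 = 1$ and $b(1)=0$. If $c(1) = r$ or $c(n) = r$, then Claim \ref{cl:reduce} leaves nothing to prove. Otherwise $a(1) = r$, so $X = [r]$ and $a(n) = 0$. Then $b(n) = r$, so $\alpha$ is standard and Lemma \ref{le:standard} \textbf{(i)} applies.

Suppose now that $T \not\cong \pi_n$, so that $m := n-1 \ge 4$. In each of the following two cases, we find two reductions that contradict Lemma \ref{le:standard} \textbf{(ii)}.

\medskip
\noindent\textbf{Case 1:} Some removable $v \notin \Ima(\alpha)$ has $a(v) = r$.

Since $|X| \le r$, there is exactly one vertex at each distance $0, \dots, r-1$ from $v$, and these vertices make up $X$. In particular, $v$ has a single out-neighbour $v'$. Take a spanning tree of shortest paths from $v$. By Remark \ref{re:pi}, it has at least two leaves, meaning vertices without children. No leaf lies in $X$, because some vertex is at distance $r$ from $v$. Every leaf is removable: after its deletion, $v$ still reaches every vertex, all vertices except $v$ and $v'$ lie in $N^-(v)$, and $v'$ reaches another leaf.

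Take leaves $y$ and $z$ such that $(y,z)$ is an edge. Then $z$ has at least two in-neighbours, namely $y$ and its parent. It follows that $b(z) \le r-1$, as otherwise the vertices $u$ with $d(u,z) \le r-1$ would give at least $r+1$ points of $\Ima(\alpha)$. Since $a(z) = 0$, Claim \ref{cl:reduce} shows that $b(z) = r-1$, that $T-z$ may be identified with $\pi_m$, and that $\alpha_z$ is critical.

For every vertex $p_0 \notin \Ima(\alpha)$ with $d(p_0,z) = r-1$, we therefore have
\[ (\Ima(\alpha) \setminus \{z\}) \cup \{p_0\} = \{m-r+1, \dots, m\}. \]
So no vertex $u \in [m-r]$ lies in $\Ima(\alpha)$ or can serve as $p_0$, and hence $d(u,z) \ge r$. This rules out all of $1, \dots, m-2$ as in-neighbours of $z$. Thus $N^-(z) = \{m-1,m\}$, and $T-m$ is a copy of $\pi_m$ with $z$ in place of $m$.

The vertex $m-1$ is the only in-neighbour of $m$, so it is not removable, and $y=m$. Thus $a(m) = 0$, and $b(m) \ge r-1$ by Claim \ref{cl:reduce}. It follows that $\Ima(\alpha) = \{m-r+2, \dots, m\} \cup \{z\}$ and that $c(m) = r$. So $\alpha_m$ is critical too.

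Reduce at $z$ along $m-r+1, \dots, m-1, z$, and at $m$ along $m-r+1, \dots, m-1, m$. Regard both $\alpha_z$ and $\alpha_m$ as maps on $\pi_m$. On $[m-1]$, one is obtained from the other by exchanging the colours $m-1$ and $m$. So they differ on $[r]$, while their values of $k_1-k_2$ differ by at most two. This contradicts Lemma \ref{le:standard} \textbf{(ii)}.

\medskip
\noindent\textbf{Case 2:} Every removable $v \notin \Ima(\alpha)$ has $a(v) \le r-1$.

By Claim \ref{cl:reduce}, every such $v$ has $a(v) = r-1$ and $c(v) = r$. Put $z := v_0$, and identify $T-z$ with $\pi_m$. As $\alpha_z$ is standard and has the same image as $\alpha$, we have $1 \notin \Ima(\alpha)$.

The set $S := \{2, \dots, m\}$ induces a copy of $\pi_{m-1}$, which is strong. The vertex $z$ has an out-neighbour in $S$, since otherwise $N^+(z) = \{1\}$ and $T \cong \pi_n$. It has an in-neighbour in $S$, since $d(2,z) \le 2$ and $(2,1)$ is not an edge. So $1$ is removable. Therefore $a(1) = r-1$, $T-1 \cong \pi_m$, and $\alpha_1$ is critical.

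In $T-1$, the vertex $z$ is removable and lies outside $\Ima(\alpha_1)$, so it is the bottom vertex. It thus has a unique out-neighbour $j \in S$. If $m \ge 5$, then $j=2$ by Remark \ref{re:pi} applied to $T[S]$. If $m=4$, then $k \equiv 2 \pmod r$ forces $r=3$. So $a(1) = a(z) = 2$, and the vertices $1,2,z,j$ are stuck. As $|X| \le 3$, again $j=2$.

Since $a(1) = a(z) = r-1$, the $r$ vertices $z,1,\dots,r-1$ are stuck, and so the vertex $r$ is not. Reduce at $z$ along $z,2,\dots,r$, and at $1$ along $1,2,\dots,r$. Regard both $\alpha_z$ and $\alpha_1$ as maps on $\pi_m$. One is obtained from the other by exchanging the tokens on $1$ and $2$. So they differ on $[r]$ and have the same value of $|k_1-k_2|$. This again contradicts Lemma \ref{le:standard} \textbf{(ii)}.
\end{proof}

The formula $F(n,r)$ agrees with all fifteen values of $\ell^{\Tour}_{\max}(n,r)$ computed in \cite{CCGM}. For the minimum, the main remaining question is whether some tournament avoids the logarithmic loss that almost all of them suffer in rank $n-1$.

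\begin{problem}
Is $\min \{ \ell(T) : T \in \Tour_n \} = 2n + O(1)$?
\end{problem}

\end{document}
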